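# Spectral Data and the Topology of the Non-Commutative 3-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Fröhlich, Grandjean and Recknagel that describes the algebra of functions, the differential forms and the cohomology of the non-commutative 3-sphere. The algebra is found from its commutant. A single relation in degree two then determines the whole de Rham complex, and a single homotopy formula yields its cohomology. The proof applies unchanged to truncations of other compact connected Lie groups.

**Contents**

1. Introduction
2. Spectral data of truncated groups
3. The topology of truncated groups and of the 3-sphere
4. Directions for further work

## 1. Introduction

In Connes' non-commutative geometry [Co], differential forms are obtained from a Dirac operator by a quotient construction. The ideal to be divided out contains the so-called auxiliary forms, and finding them is usually the laborious part of an example. Even for a matrix algebra, the answer depends on the Dirac operator in a non-obvious way; see [KPPW] and, for the fuzzy 2-sphere, [CW, BGL].

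Fröhlich, Grandjean and Recknagel [FGR] developed a supersymmetric framework for non-commutative geometry and applied it to a "fuzzy 3-sphere", obtained by keeping only the representations of SU(2) of spin at most $k/2$. The principal structure theorem of their paper concerns this space. It is stated in four parts, [FGR, Theorems 3.1–3.4], and goes back to Grandjean's thesis [Gr]. The algebra of functions is a full matrix algebra. The modules of forms are free of ranks $1,3,3,1$, with explicit product and differential. The cohomology vanishes in degrees 1 and 2 and has dimension $\frac16(k+1)(k+2)(2k+3)$ in degrees 0 and 3. The example has since been used in the study of Levi-Civita connections [BGM].

For the first part, [FGR] refers to [Gr], which we know only through that account. The auxiliary forms are then determined separately in degrees 2, 3 and 4. A further calculation gives the differential, and the four cohomology groups are treated one at a time.

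The purpose of this paper is to prove all four parts without a case-by-case analysis and without using any result of [FGR] or [Gr]. The general Theorems 2.9 and 2.19 of [FGR], on metrics and structure equations, are independent of this theorem and are not discussed here.

Three ideas enter. First, functions commute before they are truncated. This forces the truncated algebra $\mathcal A_0$ to contain its own commutant, and connectedness of the group then makes the commutant trivial. Second, the auxiliary forms need not be computed. A homomorphism of differential algebras shows that there are at least as many forms as in an exterior algebra over $\mathcal A_0$, and one relation shows that there are no more. Third, the resulting complex is a Lie algebra complex, to which the Casimir homotopy applies in all degrees at once.

Several ingredients are taken from earlier work. Passing from Clifford to exterior multiplication by taking the leading term is Connes' method for classical manifolds [Co, Chapter VI]. Calculi of the form "matrices $\otimes$ exterior algebra", and the use of trace identities to produce a central basis of 1-forms, come from matrix geometry [DKM, Ma], where forms are defined through derivations. Our relation in degree two is a coordinate-free version of the explicit auxiliary form in [FGR, section 3.2.1]. The Casimir argument is the classical one of Whitehead and of Chevalley and Eilenberg [CE].

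The closest recent result on the algebra of functions is due to Verhoeven [Ve], following [CS, LS]. He uses real-analyticity of integral kernels to show that the Peter–Weyl truncations of *all* continuous functions on a compact connected Lie group generate a full matrix algebra, and that products of two of them suffice. The theorem of [FGR] admits only functions below the cut-off as generators, and this is the statement proved here. Our argument also gives its extension to other groups, which was expected in [FGR].

Section 2 contains the definitions. The proof occupies subsections 3.1–3.3, and the theorem for the 3-sphere is read off in subsection 3.4. Section 4 lists some further questions.

## 2. Spectral data of truncated groups

Since it costs nothing, we work with an arbitrary compact connected Lie group $G\neq\{1\}$. Repeated capital indices are summed over.

### 2.1 The $N=1$ data

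Fix an invariant scalar product on the Lie algebra $\mathfrak g$ and an orthogonal basis $\{X_A\}$ of vectors of length $\sqrt2$. The structure constants in $[X_A,X_B]=c_{ABC}X_C$ are then totally antisymmetric. We use the normalized Haar measure. We write $u$ for the constant function 1 and $(\lambda(x)\varphi)(y)=\varphi(x^{-1}y)$ for left translation.

**Definition 2.1** A *cut-off* is a finite-dimensional subspace $\mathcal H_0\subset C^\infty(G)\subset L^2(G)$ such that

1) $\mathcal H_0$ contains $u$ and is stable under left translations and complex conjugation;

2) the operators $J_A=i\frac{d}{dt}\lambda(\exp tX_A)\big|_{t=0}$ are linearly independent on $\mathcal H_0$.

The $J_A$ are self-adjoint and satisfy
$$[J_A,J_B]=i\,c_{ABC}J_C\ ,\qquad J_Au=0\ .\tag{2.1}$$
Let $P$ be the orthogonal projection onto $\mathcal H_0$. The algebra of functions $\mathcal A_0\subset{\rm End}(\mathcal H_0)$ is generated by the operators
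$$T_\varphi:\ \xi\longmapsto P(\varphi\xi)\ ,\qquad \varphi\in\mathcal H_0\ .$$

Let $W$ be the complex exterior algebra on the dual basis $\{\theta^A\}$. Let $\iota_A$ be the odd derivation of $W$ with $\iota_A\theta^B=\delta_A^B$. The operators
$$\psi^A=-i\,\bigl(\theta^A\wedge\ -\ \tfrac12\,\iota_A\bigr)\tag{2.2}$$
satisfy $\{\psi^A,\psi^B\}=\delta^{AB}$. The Dirac operator on $\mathcal H_0\otimes W$ is
$$D=J_A\psi^A-\tfrac i6\,c_{ABC}\,\psi^A\psi^B\psi^C\ .$$
Its cubic term commutes with $\mathcal A_0$, so that $[D,a]=[J_A,a]\,\psi^A$. The $\mathbb Z_2$-grading included in the data of [FGR] plays no role below.

The *non-commutative 3-sphere* of level $k\geq1$ is the case
$$G={\rm SU}(2)\ ,\qquad c_{ABC}=\varepsilon_{ABC}\ ,\qquad \mathcal H_0=\bigoplus_{j=0,\frac12,\ldots,\frac k2}V_j^*\otimes V_j\ .\tag{2.3}$$
Here $V_j^*\otimes V_j$ is the space of matrix elements of the spin $j$ representation, and the $J_A$ act on the first factor. Condition 1) holds because $j=0$ occurs and each $V_j$ is self-dual. Condition 2) holds because $j=\frac12$ occurs.

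### 2.2 Differential forms

Let $(\Omega^\bullet,\delta)$ be the universal differential algebra over $\mathcal A_0$, and set
$$\pi(a_0\,\delta a_1\cdots\delta a_n)=a_0\,[D,a_1]\cdots[D,a_n]\ ,\qquad \mathcal J=\bigoplus_n\ker\pi|_{\Omega^n}\ .$$
Since $\mathcal J$ is a graded two-sided ideal, the Leibniz rule shows that $\mathcal J+\delta\mathcal J$ is one as well. It is stable under $\delta$.

**Definition 2.2** [Co] The *de Rham complex* is the graded differential algebra $\Omega_D^\bullet=\Omega^\bullet/(\mathcal J+\delta\mathcal J)$. Its cohomology is denoted by $H^\bullet$.

In particular, two universal forms of the same degree with the same image under $\pi$ are equal in $\Omega_D^\bullet$.

## 3. The topology of truncated groups and of the 3-sphere

### 3.1 The algebra of functions

**Proposition 3.1** $\ \mathcal A_0={\rm End}(\mathcal H_0)$.

PROOF: For $\varphi,\xi\in\mathcal H_0$ and $x\in G$, the definitions give
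$$T_\varphi\,\xi=T_\xi\,\varphi\ ,\qquad T_u=\mathbf 1\ ,\qquad T_\varphi^*=T_{\bar\varphi}\ ,\qquad \lambda(x)T_\varphi\lambda(x)^{-1}=T_{\lambda(x)\varphi}\ .$$
Thus $\mathcal A_0$ and its commutant $\mathcal A_0'$ are unital $*$-algebras, stable under conjugation by $\lambda(x)$. If $S\in\mathcal A_0'$ and $s=Su$, then
$$S\varphi=S\,T_\varphi u=T_\varphi\,s=T_s\,\varphi$$
for all $\varphi\in\mathcal H_0$. Hence $S=T_s\in\mathcal A_0$. The finite-dimensional $*$-algebra $\mathcal A_0'$ is therefore commutative, so it has only finitely many projections and is spanned by them.

Let $S$ be one of these projections. The continuous map $x\mapsto\lambda(x)S\lambda(x)^{-1}$ takes finitely many values, and is constant because $G$ is connected. It follows that $s=Su$ is translation invariant, i.e., a constant function, and that $S=T_s$ is a scalar. So $\mathcal A_0'=\mathbb C\mathbf 1$, and the double commutant theorem gives $\mathcal A_0=\mathcal A_0''={\rm End}(\mathcal H_0)$. ∎

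### 3.2 The de Rham complex

We compare $\Omega_D^\bullet$ with the graded algebra $C^\bullet=\mathcal A_0\otimes W$. Let $L_A=[J_A,\cdot\,]$ act on the first factor. Let $d_0$ be the odd derivation of the second factor with
$$d_0\theta^A=-\tfrac i2\,c_{ABC}\,\theta^B\theta^C\ ,\qquad\text{and put}\qquad d=\theta^AL_A+d_0\ .\tag{3.1}$$
Up to a factor $i$, this is the Chevalley–Eilenberg differential. It is an odd derivation, and $d^2=0$: the derivation $d^2$ vanishes on $\mathcal A_0$ by (2.1), and on the $\theta^A$ by the Jacobi identity. The universal property of $\Omega^\bullet$ now provides a homomorphism of differential algebras
$$\rho:\ \Omega^\bullet\longrightarrow C^\bullet\ ,\qquad a_0\,\delta a_1\cdots\delta a_n\longmapsto a_0\,da_1\cdots da_n\ .$$

Since $\pi(\delta a)=(L_Aa)\psi^A$ and $\rho(\delta a)=(L_Aa)\theta^A$, the two images of a form $\omega\in\Omega^n$ can be written with the same coefficients in $\mathcal A_0$:
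$$\pi(\omega)=t_{A_1\ldots A_n}\psi^{A_1}\cdots\psi^{A_n}\ ,\qquad \rho(\omega)=t_{A_1\ldots A_n}\theta^{A_1}\cdots\theta^{A_n}\ .$$
Apply the $\psi$'s to $1\in W$ and keep the component of degree $n$. By (2.2),
$$\rho(\omega)=i^n\,\bigl(\pi(\omega)\,1\bigr)_{\text{degree }n}\ .\tag{3.2}$$
Thus $\rho$ vanishes on $\mathcal J$. As $\rho\,\delta=d\,\rho$, it also vanishes on $\delta\mathcal J$, and so descends to a homomorphism $\rho:\Omega_D^\bullet\to C^\bullet$. The next lemma will show that this map is bijective.

**Lemma 3.2** Each $\psi^A$ is the image under $\pi$ of a universal 1-form. The classes $e^A\in\Omega_D^1$ of these forms satisfy, for all $a\in\mathcal A_0$,
$$a\,e^A=e^Aa\ ,\qquad \delta a=[J_A,a]\,e^A\ ,\qquad e^Ae^B+e^Be^A=0\ .\tag{3.3}$$

PROOF: Choose an orthonormal basis $\{\chi_r\}$ of $\mathcal H_0$ consisting of real functions, with $\chi_1=u$. The matrix units $E_{rs}=|\chi_r\rangle\langle\chi_s|$ and the $J_A$ lie in $\mathcal A_0$ by Proposition 3.1. The functions $J_A\chi_r$ are purely imaginary and $J_A$ is self-adjoint. Therefore, for each $r$,
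$$\langle\chi_r,J_A\chi_r\rangle=0\ ,\qquad \langle J_A\chi_r,J_B\chi_r\rangle=\langle J_B\chi_r,J_A\chi_r\rangle\ .\tag{3.4}$$
In particular, ${\rm Tr}\,J_A=0$. The identity $\sum_{r,s}E_{rs}YE_{sr}=({\rm Tr}\,Y)\mathbf 1$, valid for any matrix $Y$, then gives
$$\pi\Bigl(\sum_{r,s}E_{rs}J_B\,\delta E_{sr}\Bigr)=\bigl({\rm Tr}(J_BJ_A)-({\rm Tr}\,J_B)J_A\bigr)\psi^A={\rm Tr}(J_BJ_A)\,\psi^A\ .$$
The Gram matrix ${\rm Tr}(J_BJ_A)$ is invertible by condition 2) of Definition 2.1. This proves the first assertion.

Comparing images under $\pi$, we obtain the first two relations in (3.3), as well as
$$e^Ae^B+e^Be^A=2\,\delta^{AB}z\ ,\qquad z:=e^1e^1\ .$$
It remains to show that $z=0$. Fix $r$ with $J_1\chi_r\neq0$. Because $J_Au=0$, we have $\delta E_{r1}=J_AE_{r1}\,e^A$ and $\delta E_{1r}=-E_{1r}J_A\,e^A$. By the first equation in (3.4),
$$E_{1r}\,\delta E_{r1}=\langle\chi_r,J_A\chi_r\rangle\,E_{11}\,e^A=0\ .$$
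We apply $\delta$ to this relation in $\Omega_D^\bullet$ and use the second equation in (3.4):
$$0=\delta E_{1r}\,\delta E_{r1}=-\langle J_A\chi_r,J_B\chi_r\rangle\,E_{11}\,e^Ae^B=-\Bigl(\sum_A\Vert J_A\chi_r\Vert^2\Bigr)E_{11}\,z\ .$$
Hence $E_{11}z=0$. Since $z$ commutes with $\mathcal A_0$, we get $z=\sum_sE_{s1}(E_{11}z)E_{1s}=0$. ∎

By (3.3), the monomials $e^{A_1}\cdots e^{A_n}$ with $A_1<\dots<A_n$ generate $\Omega_D^n$ as a left $\mathcal A_0$-module. By (3.2), $\rho(e^A)=\theta^A$, so the $\mathcal A_0$-linear map $\rho$ sends these generators to a basis of the free module $C^n$. We have proved the following

**Theorem 3.3** The map $\rho:(\Omega_D^\bullet,\delta)\to(\mathcal A_0\otimes W,d)$ is an isomorphism of graded differential algebras. It is the identity on $\mathcal A_0$ and sends $e^A$ to $\theta^A$.

### 3.3 Cohomology

Let $\mathcal A_R\subset\mathcal A_0$ be the subalgebra of operators commuting with all $J_A$.

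**Theorem 3.4** As a graded algebra, $H^\bullet\cong\mathcal A_R\otimes H^\bullet(W,d_0)$.

PROOF: On $C^\bullet$ we have
$$[d,L_A]=-i\,c_{ABC}\,\theta^BL_C\ ,\qquad \{d,\iota_A\}=L_A-i\,c_{ABC}\,\theta^B\iota_C\ .$$
The first equation follows from (2.1) and (3.1). In the second, both sides are derivations, and they agree on $\mathcal A_0$ and on the generators of $W$. Setting $h=L_A\iota_A$ and $\triangle=L_AL_A$, we find
$$dh+hd=[d,L_A]\,\iota_A+L_A\{d,\iota_A\}=\triangle-i\,c_{ABC}\,\theta^B(L_C\iota_A+L_A\iota_C)=\triangle\ ,\tag{3.5}$$
because $c_{ABC}$ is antisymmetric in $A$ and $C$. In particular, $\triangle$ commutes with $d$.

The $L_A$ are self-adjoint for the scalar product ${\rm Tr}(a^*b)$ on $\mathcal A_0$. Hence $C^\bullet$ is the direct sum of the subcomplexes $\ker\triangle=\mathcal A_R\otimes W$ and ${\rm im}\,\triangle$. On the second, $\triangle$ is invertible, and (3.5) shows that every closed form $\omega$ there equals $d(h\triangle^{-1}\omega)$. The inclusion of the subalgebra $\mathcal A_R\otimes W$, on which $d=d_0$, therefore induces an isomorphism in cohomology. ∎

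### 3.4 The non-commutative 3-sphere

We specialize to the data (2.3) and put
$$f^A=\tfrac12\,\varepsilon^{ABC}e^Be^C\ ,\qquad g=e^1e^2e^3\ .$$
Thus $f^1,f^2,f^3$ and $g$ are the classes of $\psi^2\psi^3$, $\psi^3\psi^1$, $\psi^1\psi^2$ and $\psi^1\psi^2\psi^3$. (The factor $\frac12$ is not printed in [FGR, eq. (3.26)], but this is the normalization used in Theorem 3.3 there.) The four parts of the next statement are Theorems 3.1–3.4 of [FGR].

**Theorem 3.5** For every level $k\geq1$, the non-commutative 3-sphere has the following properties:

1) $\mathcal A_0={\rm End}(\mathcal H_0)$.

2) The left $\mathcal A_0$-modules $\Omega_D^0,\Omega_D^1,\Omega_D^2,\Omega_D^3$ are free with bases $\{\mathbf 1\}$, $\{e^A\}$, $\{f^A\}$, $\{g\}$, and $\Omega_D^n=0$ for $n>3$.

3) These basis elements commute with $\mathcal A_0$, and
$$e^Ae^B=\varepsilon^{ABC}f^C\ ,\qquad e^Ae^Be^C=\varepsilon^{ABC}g\ ,\qquad e^Af^B=\delta^{AB}g\ ,$$
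$$\delta a=[J_A,a]\,e^A\ ,\qquad \delta e^A=-if^A\ ,\qquad \delta f^A=0\ .$$

4) $H^1=H^2=0$, while
$$H^0\cong H^3\cong\mathcal A_R=\bigoplus_{j=0,\frac12,\ldots,\frac k2}\mathbf 1_{V_j^*}\otimes{\rm End}(V_j)$$
has dimension $\frac16(k+1)(k+2)(2k+3)$. Moreover, $H^3$ is free of rank one over $H^0$.

PROOF: Part 1) is Proposition 3.1. Parts 2) and 3) are Theorem 3.3 and eq. (3.1) for an exterior algebra on three generators, with $\delta f^A=i\delta^2e^A=0$.

The same formulas show that $d_0$ maps $W^1$ bijectively onto $W^2$ and vanishes in the other degrees. So $H^\bullet(W,d_0)$ has the basis $1,\ \theta^1\theta^2\theta^3$, and Theorem 3.4 gives $H^\bullet=\mathcal A_R\oplus\mathcal A_R\,[g]$. The description of $\mathcal A_R$ is Schur's lemma, and its dimension is $\sum_j(2j+1)^2=\sum_{m=1}^{k+1}m^2$. ∎

## 4. Directions for further work

We close with three questions that the above arguments leave open.

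**(1)** Proposition 3.1 does not say how many factors $T_\varphi$, with $\varphi\in\mathcal H_0$, are needed to span ${\rm End}(\mathcal H_0)$. It would be interesting to compare this number with the bound 2 obtained in [Ve] for unrestricted $\varphi$.

**(2)** The identity $T_\varphi\xi=T_\xi\varphi$ uses the commutativity of functions on $G$. For truncations of compact quantum groups, a substitute is required.

**(3)** In [FGR, section 3.4.2], the 3-sphere is also given $N=(1,1)$ data with spontaneously broken supersymmetry, whose differential involves both left and right translations. One may ask whether the associated complex has a description as simple as Theorem 3.3.
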